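\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\begin{center}
\bf On the discrepancy of translates of one ball
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Montgomery proved that $N$ points on the two-dimensional torus have discrepancy at least $cN^{1/4}$ with respect to discs of radii $\frac14$ and $\frac12$. We show that one radius is never enough: a power of $\log N$ can be saved, even in the maximum norm. For discs of one radius lying inside a square, a power of $N$ can be saved. Both results hold in every dimension $d\ge2$. We also find all finite sets of radii for which Montgomery's bound is true, and prove the lower bound $cN^{1/6}$ for one disc on the torus.
\end{abstract}

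{\bf 0. Introduction.}\medskip

Let $d\ge2$, let $\chi_r$ be the indicator function of the ball $\{|x|<r\}$ in $\R^d$, and let $v_r$ be its volume. Given points $x_1,\dots,x_N$ of $I=[0,1)^d$, not necessarily distinct, periodize $\sum_j\chi_r(x-x_j)$ and subtract the mean:
$$D_r(x)=\sum_{\nu\in\Z^d}\sum_{j=1}^N\chi_r(x-\nu-x_j)-Nv_r .$$
This is the discrepancy of the points with respect to balls of radius $r$ on the torus. We ask how small it can be. Throughout,
$$\beta=\frac{d-1}{2d}.$$

Beck \cite{B}, sharpening work of Schmidt, proved that $\int_0^{1/2}\|D_r\|_2^2\,dr\ge cN^{2\beta}$. Montgomery (\cite{M}, Chapter 6) found that two radii suffice in the plane: $\|D_{1/4}\|_2+\|D_{1/2}\|_2\ge cN^{1/4}$. Whether one radius suffices has, to our knowledge, remained open; see \cite{BMS}, where bounds for special radii are obtained on the sphere. The closest result we know is that of Parnovski and Sobolev \cite{PS} on cubic grids. These satisfy $\|D_r\|_2\ge cN^\beta$ unless $d\equiv1\pmod4$, and in those dimensions they save a power of $\log N$ along a subsequence.

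Our first theorem answers the question in the negative.\medskip

{\bf Theorem 1}: {\it let $d\ge2$ and $r>0$. For every $N\ge2$ there are $N$ points with
$$\|D_r\|_\infty\le CN^{\beta}(\log N)^{-c},$$
where $c=c(d)>0$ and $C=C(d,r)$.}\medskip

The proof also decides which finite sets of radii force the order $N^\beta$; see the {\bf Corollary} in Section 1. In the opposite direction, one radius still forces a power of $N$.\medskip

{\bf Theorem 1}$'$: {\it let $d$ be even and $r>0$. Any $N$ points satisfy
$$\|D_r\|_2\ge cN^{\frac{d-1}{2d+2}},$$
where $c=c(d,r)>0$.}\medskip

For balls of arbitrary radii contained in $I$, the discrepancy is at least $c_\epsilon N^{\beta-\epsilon}$ (see \cite{BC}). With one radius, the exponent itself drops.\medskip

{\bf Theorem 2}: {\it let $d\ge2$ and $0<r<\frac12$. For every $N$ there are $N$ points in $I$ such that every ball $B\subset I$ of radius $r$ satisfies
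$$\big|\#\{j:x_j\in B\}-Nv_r\big|\le CN^{\beta-c},$$
where $c>0$ and $C$ depend on $d$ and $r$.}\medskip

Write $e(t)=e^{2\pi it}$, let $\langle t\rangle$ be the distance from $t$ to $\Z$, and let $b$ be the fractional part of $\frac{d-1}4$. Parseval's identity and the asymptotics of Bessel functions give
\begin{align}
\|D_r\|_2^2&=\sum_{m\in\Z^d\setminus\{0\}}|S(m)|^2|\hat\chi_r(m)|^2,\qquad S(m)=\sum_je(m\cdot x_j),\label{par}\\
|\hat\chi_r(\xi)|&=c_r|\xi|^{-\frac{d+1}2}\Big(|\sin\pi(2r|\xi|-b)|+O(|\xi|^{-1})\Big),\label{ball}\\
\widehat{d\sigma_t}(\xi)&=c'_t|\xi|^{-\frac{d-1}2}\Big(\cos\big(2\pi t|\xi|-\tfrac{d-1}4\pi\big)+O(|\xi|^{-1})\Big).\label{sph}
\end{align}
Here $|\xi|\ge1$, $c_r,c'_t>0$, and $\sigma_t$ is the uniform probability measure on the sphere of radius $t$. Thus the ball hardly sees frequencies with $2r|\xi|\equiv b\pmod1$.

Our use of Poisson summation parallels that in Kovrijkine's paper \cite{K}; see also \cite{KW}. There the norm of periodizations is reduced to a sum over spheres of radii $\sqrt{n+b}$. Poisson summation in $n$ then produces the multipliers $e(\nu(b-|\xi|^2))$, $\nu\in\Z$. The same radii occur here. If $2r\xi=(Ap,\sqrt{2A}\,q,0,\dots,0)$ with positive integers $A$ and $p$, then as $A\to\infty$ the condition $2r|\xi|\equiv b$ becomes $|q|=\sqrt{p(n+b)}$. So we meet the multipliers $e(\nu(b-q^2/p))$.

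In \cite{K} the terms with $\nu\ne0$ are errors to be estimated. We look instead for a density, concentrated on a small set, which these multipliers leave unchanged (Section 1) or keep positive (Section 2). Such a density can be replaced by points with an unusually small error.\bigskip

{\bf 1. Case of the torus.}\medskip

We fix radii $r_1,\dots,r_k$; only the {\bf Corollary} needs $k>1$. Constants may depend on $d$ and the radii and may change from line to line. For the upper bounds we may assume that $N$ is large.\medskip

Proof of {\bf Theorem 1}:\medskip

The first lemma passes from densities to points.\medskip

{\bf Lemma 1} {\it Let $N$ be large and $N^{-1/4}\le\eta\le\frac12$. Let $w\ge0$ be a smooth function on $I$, extended by zero, such that on $I$
$$|\nabla w|\le\frac{N^{1/d}}{2d},\qquad\int_I\sqrt w\le\eta^{d+2}.$$
Suppose that $w*\sigma_t\le2$ everywhere for $t\in\bigcup_i[\frac{r_i}2,2r_i]$. Let $E\subset I$ be measurable with $\int_Ew\le1$. Then there are $\lfloor N\int_Ew\rfloor$ points in $I$ such that every ball $B$ with one of the radii $r_i$ contains
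$$N\int_{B\cap E}w+O(\eta^{1/5}N^\beta)$$
of them.}\medskip

Proof of {\bf Lemma 1}:\medskip

We adapt Matou\v sek's chaining argument. Balls with at most $3k$ prescribed radii cut out at most $C(d,k)n^d$ subsets of any $n$ points. This gives the first two of the following known facts.

(A) (Matou\v sek; \cite{Ma}, Chapter 5.) Any $n$ points can be given signs whose sum over each such ball, and over all the points, is $O(n^\beta)$. Consequently, a measure of mass $m$ can be replaced by $\lfloor m\rfloor$ points, taken from any set of full measure, with error $O(1+m^\beta)$ on each ball. For this, take a random sample of size $2^j\lfloor m\rfloor$ with $j$ large and halve it $j$ times. The errors form a geometric series.

(B) (Haussler's packing lemma; \cite{Ma}, Chapter 5.) A family of these subsets, any two of which differ in more than $\Delta$ points, has at most $C(1+n/\Delta)^d$ members.

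(C) (Lovett and Meka \cite{LM}.) Let $y\in[0,1]^n$. Suppose that vectors $v\in\R^n$ are given with numbers $c_v\ge0$ satisfying $\sum_v\exp(-c_v^2/16)\le n/16$. Then some $y'\in[0,1]^n$ has at least half of its coordinates in $\{0,1\}$ and satisfies $|(y'-y)\cdot v|\le c_v|v|$ for every $v$.\medskip

Divide $I$ into cubic cells of side $\delta=1/\lceil N^{1/d}/\eta\rceil$. Call a cell heavy if $w\ge\eta$ somewhere in it. Then $w\ge\eta/2$ on the whole cell, so the number of heavy cells is at most
$$\delta^{-d}\eta^{d+2}(2/\eta)^{1/2}\le K:=C_1\eta N,\qquad C_1\ge1.$$
Let $\mu$ be the part of $Nw1_E\,dx$ on the heavy cells. The remaining part has mass at most $\eta N$.

Put $h=\eta^{1/2}$ and $\Delta=hN^{2\beta}$. Apply (A) to $\mu/h$ with the radii $r_i$ and $r_i\pm\sqrt d\,\delta$. We get a set $X$ of at most $N/h$ points in the heavy cells. Give each of them weight $h$. This approximates $\mu$ on each ball with error
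$$O(h(N/h)^\beta)=O(\eta^{1/4}N^\beta).$$
The cells which meet a ball of radius $r_i$ without being contained in it lie between the concentric spheres of radii $r_i\pm\sqrt d\,\delta$. By the hypothesis on $w*\sigma_t$, the number of points of $X$ in these cells is at most
\begin{equation}\label{shell}
CN\delta/h+C(N/h)^\beta\le C\Delta .
\end{equation}

Among the sets $X\cap B$, choose a maximal family $\mathcal N_j$ whose members differ pairwise in more than $2^{-j}\Delta$ points. Do this for $j=0,1,\dots$ until $2^{-j}\Delta<1$. By (B), $\#\mathcal N_j\le C2^{jd}\eta^{-d}N$. Define families of vectors in $\R^X$ as follows. To form $V_0$, take the indicators of the members of $\mathcal N_0$ and remove the cells contained in the corresponding balls. To form $V_j$ for $j\ge1$, subtract from the indicator of each member of $\mathcal N_j$ that of a nearest member of $\mathcal N_{j-1}$.

By \eqref{shell} and maximality, $|v|^2\le C2^{-j}\Delta$ for $v\in V_j$. The indicator of any $X\cap B$ is a sum of indicators of cells and of one vector from each $V_j$.

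Set $c_v=0$ for the indicators of heavy cells and $c_v=C_2(j+\log\frac1\eta)^{1/2}$ for $v\in V_j$. For large $C_2$ we have $\sum_v\exp(-c_v^2/16)\le2K$. As long as at least $32K$ weights lie in $(0,1)$, apply (C) to those weights. This happens $O(\log\frac1\eta)$ times. The weight of each cell is preserved, and the weight of each ball changes in total by at most
$$C\Delta^{1/2}\log^{3/2}(1/\eta)\le C\eta^{1/5}N^\beta .$$

Keep the points of weight $1$. The fractional weights, together with the measure outside the heavy cells, have mass $O(\eta N)$. Replace them by points using (A). Since $\beta\ge\frac14$, the error is $O(\eta^{1/4}N^\beta)$. Adding at most two points gives the required number.\eop

Our densities are built from Riesz products. Let $p_1,\dots,p_M$ be positive integers with $p_{j+1}\ge3p_j$. For any real $\varphi_j$,
\begin{equation}\label{riesz}
\int_0^1\prod_{j=1}^M\Big(1+\tfrac12\cos2\pi(p_jt+\varphi_j)\Big)^{1/2}dt\le\Big(\frac{95}{96}\Big)^M .
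\end{equation}
Indeed, $\sqrt{1+s}\le1+\frac s2-\frac{s^2}{12}$ for $|s|\le1$. This bounds each factor by a trigonometric polynomial of degree two in $p_jt$ with mean $\frac{95}{96}$. The means multiply, because no nontrivial sum $\sum\epsilon_jp_j$ with integers $|\epsilon_j|\le2$ vanishes.\medskip

{\bf Lemma 2} {\it Let $M\ge1$ and $H=\exp(4^{M+1})$. Suppose that $s>0$, $\epsilon\ge0$ and $\ell\ge(H(1+s))^{100}$ satisfy
\begin{equation}\label{kron}
\langle2r_is-b\rangle\le\epsilon,\qquad\langle2r_i\ell\rangle\le\epsilon\qquad(1\le i\le k).
\end{equation}
Then there is a positive $\Z^d$-periodic trigonometric polynomial $w$ with
$$\int_Iw=1,\qquad\int_I\sqrt w\le\Big(\frac{95}{96}\Big)^M,\qquad\sum_m|\hat w(m)|\le H,$$
whose nonzero frequencies $m$ satisfy
$$\ell/2\le|m|\le2H\ell,\qquad\langle2r_i|m|-b\rangle\le2H\epsilon+C\ell^{-1/10}.$$}

Proof of {\bf Lemma 2}:\medskip

Put $p_j=13^j4^{M-j}$, $q_j=2^{M-j}$ and
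$$W(t,y)=\prod_{j=1}^M\Big(1+\tfrac12\cos2\pi(p_jt+q_jy)\Big).$$
Up to sign, a nonzero frequency of $W$ has the form
$$(p,q)=(p_J,q_J)+\sum_{j<J}\epsilon_j(p_j,q_j),\qquad\epsilon_j\in\{0,\pm1\}.$$
Hence $p=4^{M-J}p'$ and $q=2^{M-J}q'$, where $p'>0$, $p'\equiv1\pmod4$ and $q'$ is odd. Let $Q$ be the product of all the distinct numbers $p'$. Then
\begin{equation}\label{cong}
n:=Qq^2/p=(Q/p')\,q'^2\quad\text{is an integer congruent to $1$ modulo $4$.}
\end{equation}
There are fewer than $3^M/2$ numbers $p'$, each less than $2\cdot13^M$. So $p$, $|q|$, $Q$ and $n$ are at most $H$.

We would like to send $(1,0)$ and $(0,1)$ to perpendicular vectors of lengths $\ell$ and $\ell'=\sqrt{2\ell Qs}\le\ell^{2/3}$. After a slight rotation, this can be done accurately enough with integer vectors. Set
\begin{align*}
a_1&=\lfloor\ell-\ell^{1/3}\rfloor,&a_2&=\big\lfloor(\ell^2-a_1^2)^{1/2}\big\rfloor,\\
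a_1'&=\lceil\ell'a_2/a_1\rceil,&a_2'&=\lceil a_1'a_1/a_2\rceil .
\end{align*}
The vectors $a=(a_1,a_2,0,\dots,0)$ and $a'=(-a_1',a_2',0,\dots,0)$ are independent. Since $a_2$ has order $\ell^{2/3}$ and $0\le a\cdot a'<a_2$,
$$|a|=\ell+O(\ell^{-1/3}),\qquad\frac{a\cdot a'}{|a|}=O(\ell^{-1/3}),\qquad|a'|=\ell'+O(\ell^{1/3}).$$

Let $w(x)=W(a\cdot x,a'\cdot x)$. The map $x\mapsto(a\cdot x,a'\cdot x)$ of tori preserves Haar measure, so the first three assertions follow from \eqref{riesz} and the definition of $W$.

The frequency $m=pa+qa'$ has component $p\ell+O(H\ell^{-1/3})$ along $a$. Its perpendicular component has length $|q|(\ell'+O(\ell^{1/3}))$. By Taylor's formula,
$$|m|=p\ell+\frac{q^2\ell'^2}{2p\ell}+O\big((1+s)^2H^6\ell^{-1/6}\big)=p\ell+ns+O(\ell^{-1/10}).$$
Since $4b\in\Z$, \eqref{cong} gives $nb\equiv b\pmod1$. The remaining assertions now follow from \eqref{kron}.\eop

We combine the two lemmas. Take $M$ large, $\eta=(95/96)^{M/(d+2)}$ and
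$$\ell_0\le\ell\le2\ell_0,\qquad\ell_0=\frac{N^{1/d}}{60dH^2},$$
and assume the hypotheses of {\bf Lemma 2}. Then $\eta\ge N^{-1/4}$ and $|\nabla w|\le4\pi H^2\ell\le N^{1/d}/(2d)$. By \eqref{sph}, $w*\sigma_t=1+O(H\ell^{-1/2})\le2$ for the relevant $t$. So {\bf Lemma 1} applies with $E=I$ and gives $N$ points. By \eqref{ball},
$$|w*\chi_{r_i}-v_{r_i}|\le CH\ell^{-\frac{d+1}2}(H\epsilon+\ell^{-1/10}).$$
Only boundedly many integer translates of a ball meet $I$. Summing the conclusion of {\bf Lemma 1} over them, we obtain
\begin{equation}\label{main}
\|D_{r_i}\|_\infty\le CN^\beta\Big(\eta^{1/5}+H^{d+2}(H\epsilon+\ell^{-1/10})\Big).
\end{equation}

For one radius $r$, condition \eqref{kron} holds with $\epsilon=0$ if $s=(1+b)/(2r)$ and $2r\ell\in\Z$. Choose the largest $M$ with $H\le N^{1/(200d^2)}$. Then $\ell\ge cH^{200d-2}$, so {\bf Lemma 2} applies and $H^{d+2}\ell^{-1/10}\le C/H$. Also $4^M\ge c\log N$, so $\eta\le C(\log N)^{-c}$. The theorem follows from \eqref{main}.\eop

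Proof of {\bf Theorem 1}$'$:\medskip

We look for a sphere whose Fourier transform is negative at the zeros of $\hat\chi_r$. Konyagin \cite{Ko} used positivity in a similar way for distances that avoid the integers.

Since $d$ is even, some $\nu\in\{1,2,3,4\}$ satisfies $(2\nu-1)(d-1)\equiv3\pmod8$. Put $t=2r\nu$. When $2r|\xi|\equiv b\pmod1$, the cosine in \eqref{sph} equals $-1/\sqrt2$. Hence \eqref{ball} and \eqref{sph} give
\begin{equation}\label{neg}
\widehat{d\sigma_t}(m)\le-c|m|^{-\frac{d-1}2}+C|m|^{\frac{d+3}2}|\hat\chi_r(m)|^2\qquad(|m|\ge C_3).
\end{equation}
Let $\Phi\ge0$ be the product Fej\'er kernel of order $K$. Thus $\Phi(0)=K^d$, $0\le\hat\Phi\le1$, and $\hat\Phi$ vanishes outside $[-K,K]^d$. Keeping only the diagonal in $\sum_{j,l}\Phi(x_j-x_l)$, we get
\begin{equation}\label{fejer}
\sum_{|m|\ge C_3}\hat\Phi(m)|S(m)|^2\ge NK^d-CN^2 .
\end{equation}
On the other hand,
$$\sum_m\hat\Phi(m)\widehat{d\sigma_t}(m)|S(m)|^2=\sum_{j,l}(\Phi*\sigma_t)(x_j-x_l)\ge0 .$$
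Substituting \eqref{neg} and using \eqref{fejer} and \eqref{par}, we find
$$NK^{\frac{d+1}2}\le CN^2+CK^{\frac{d+3}2}\|D_r\|_2^2 .$$
It remains to take $K=\lceil C_4N^{2/(d+1)}\rceil$ with $C_4$ large.\eop

{\bf Corollary}: {\it let $d\ge2$ and $r_1,\dots,r_k>0$. If there are integers $n_i$ with
$$\sum_in_ir_i=0,\qquad(d-1)\sum_in_i\not\equiv0\pmod4,$$
then any $N$ points satisfy $\max_i\|D_{r_i}\|_2\ge cN^\beta$. If there are no such integers, then for each $N$ the points can be chosen so that $\max_i\|D_{r_i}\|_\infty=o(N^\beta)$ as $N\to\infty$.}\medskip

Proof: The first part is Montgomery's argument. The relation implies that $\max_i\langle2r_i|m|-b\rangle\ge c$ for all $m$. So $\sum_i|\hat\chi_{r_i}(m)|^2\ge c|m|^{-d-1}$ for large $|m|$. Now use \eqref{par} and \eqref{fejer} with $K=\lceil C_4N^{1/d}\rceil$.

In the second case fix a large $M$, and then $\epsilon>0$ with $H^{d+3}\epsilon\le\eta$. Every relation $\sum n_ir_i=0$ has $b\sum n_i\in\Z$, so Kronecker's theorem supplies $s>0$ as in \eqref{kron}. The numbers $\ell$ allowed by \eqref{kron} have bounded gaps. Therefore \eqref{main} is available for all large $N$ and gives the bound $C\eta^{1/5}N^\beta$. Here $C$ is independent of $M$, and $\eta\to0$ as $M\to\infty$.\eop\medskip

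{\bf 2. Case of balls inside the cube.}\medskip

The saving in Section 1 is logarithmic because the common denominator $Q$ is doubly exponential in $M$. Inside the cube only boundedly many terms of the Poisson sum are visible. It is enough to keep those terms positive, and this can be done at a singly exponential cost.\medskip

Proof of {\bf Theorem 2}:\medskip

Call a real-valued finite sum
$$W(t,y)=1+\sum c_{pq}\,e(pt+qy),\qquad p\in\Z\setminus\{0\},\quad q\in\R,$$
a {\it profile of size $H$} if all $|p|$ and $|q|$, as well as $\sum|c_{pq}|$, are at most $H$. Let the operator $U$ fix constants and multiply $e(pt+qy)$ by
$$e\big(b\operatorname{sgn}p-q^2/p\big).$$
It commutes with complex conjugation. Fix a smooth $\phi\ge0$ supported in $(-1,1)$ with $\sum_\nu\phi(s-\nu)=1$. For a positive integer $A$ and $x=(x^{(1)},\dots,x^{(d)})$, define
\begin{equation}\label{w}
w(x)=\sum_{\nu\in\Z}\phi\Big(\frac{x^{(1)}}{2r}-\nu\Big)\,(U^\nu W)\Big(\frac{Ax^{(1)}}{2r},\frac{\sqrt{2A}\,x^{(2)}}{2r}\Big).
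\end{equation}

{\bf Lemma 3} {\it Let $W$ be a profile of size $H\ge1$. Then
$$|w*\chi_r-v_r|\le CH^5A^{-\frac{d+3}2},\qquad|\nabla w|\le CH^2A .$$
Moreover, $w*\sigma_t-1$ for $t\in[\frac r2,2r]$, and the integral of $w-1$ over any axis-parallel box in $I$, are $O(HA^{-1/2})$.}\medskip

Proof of {\bf Lemma 3}:\medskip

The constant term of $W$ contributes $1$ to $w$. Consider a frequency with $p>0$; the others are conjugate to these. Put $\zeta=b-q^2/p$. The Poisson summation formula gives
$$\sum_\nu\phi(s-\nu)e(\nu\zeta)=\sum_{u\in\zeta+\Z}\hat\phi(u)e(us).$$
So this frequency contributes the waves $c_{pq}\hat\phi(u)e(\xi\cdot x)$ with
$$2r\xi=(Ap+u,\sqrt{2A}\,q,0,\dots,0).$$
The bound for $\nabla w$ follows. The waves with $|u|>A/2$, taken over all $(p,q)$, have total amplitude $O(HA^{-d-2})$. For the others the first coordinate of $2r\xi$ is at least $A/2$, and
$$2r|\xi|=Ap+u+\frac{q^2}p+O\Big(\frac{q^2|u|+q^4}A\Big).$$
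Thus $\langle2r|\xi|-b\rangle\le CH^4(1+|u|)/A$. The first estimate follows from \eqref{ball} and the rapid decay of $\hat\phi$. The estimate for spheres follows from \eqref{sph}, and that for boxes by integrating in $x^{(1)}$.\eop

The next lemma is the main step. Its parabolic digit expansions are reminiscent of S\'ark\"ozy's sets with no distance near an integer \cite{S}.\medskip

{\bf Lemma 4} {\it Let $J$ be a set of $n\ge2$ consecutive integers. There is an integer $L$, depending only on $J$ and $b$, with the following property. For every $M\ge1$ some profile $W$ of size $L^{3M}$ satisfies
$$U^\nu W>0,\qquad\int_0^1\sqrt{U^\nu W(t,y)}\,dt\le0.995^M\qquad(\nu\in J,\ y\in\R).$$}

Proof of {\bf Lemma 4}:\medskip

We will write each $U^\nu W$ as an average of translates of positive functions. Let $T_\theta F(t,y)=F(t+\theta^2,y-2\theta)$. For $p>0$, the operator $U^{-1}T_\theta$ has the multiplier
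\begin{equation}\label{UT}
e\big((q-p\theta)^2/p-b\big).
\end{equation}

To a digit $l\in\{0,\dots,n-1\}$ attach $s_l=\sqrt{b+l/n}$ and a probability $\mu_l$, where $\mu_l=10^{-6}n^{-2}$ for $l\ne0$. For a word $u=u_1u_2\dots$ in these digits put
$$\theta_u=\sum_is_{u_i}L^{-i},\qquad\mu_u=\prod_i\mu_{u_i}.$$
The letter $v$ will always denote a word of length $M$. We construct positive profiles $F_u$, starting from $F_\emptyset=1$, and a profile $W$ such that
\begin{equation}\label{rep}
U^\nu W=\sum_v\mu_vT_{\theta_v}^\nu F_v\qquad(\nu\in J).
\end{equation}
The digit $0$ will add a factor of a Riesz product. The rare digits will absorb the resulting error.

Let $u$ have length $j-1<M$. Put $e_u(t,y)=e(L^{2j}(t+\theta_uy))$, and describe a frequency $(p,q)$ by the coordinates
$$z_1=p/L^{2j},\qquad z_2=(q-p\theta_u)/L^j .$$
Let $Z=(Z_1,Z_2)$ be the differential operators with these multipliers. Our induction hypothesis is that $F_u>0$ and
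\begin{equation}\label{ind}
|Z^\alpha F_u|\le(20/L)^{|\alpha|}F_u\quad\text{pointwise, for every multi-index }\alpha .
\end{equation}
Letting $|\alpha|\to\infty$, we see that the frequencies of $F_u$ have $|z_1|,|z_2|\le20/L$.

If $v$ begins with $ul$, then $\tau_v=L^j(\theta_v-\theta_u)$ equals $s_l+O(1/L)$. Define
$$a_{\nu l}(z)=\sum_{v\text{ beginning with }ul}\frac{\mu_v}{\mu_u}\,
e\Big(\nu\,\frac{(z_2-(1+z_1)\tau_v)^2}{1+z_1}-\nu b\Big).$$
By \eqref{UT}, any $g$ whose frequencies are among those of $F_u$ satisfies
\begin{equation}\label{act}
\sum_{v\text{ beginning with }ul}\mu_vU^{-\nu}T_{\theta_v}^\nu(e_ug)=\mu_u\,e_u\,a_{\nu l}(Z)g .
\end{equation}
On the complex polydisc $|z_1|,|z_2|\le\rho\le\frac12$ we have
$$a_{\nu l}(z)=\mu_l\,e(\nu l/n)+O(\rho+1/L),$$
uniformly in $u$ and $M$. The $n\times n$ matrix $(\mu_le(\nu l/n))$, with $\nu\in J$, is invertible. It sends $(\frac12,0,\dots,0)$ to the vector with all entries $\mu_0/2$. Fix $\rho$ small, and then $L\ge40/\rho$ large. The system
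\begin{equation}\label{sys}
\sum_la_{\nu l}(z)h_l(z)=\mu_0/2\qquad(\nu\in J)
\end{equation}
then has a holomorphic solution on the polydisc with $|h_l-\frac12\delta_{l0}|\le10^{-3}$. Set
$$g_{ul}=h_l(Z)F_u,\qquad F_{ul}=F_u+\re(e_ug_{ul}).$$

We check the induction hypothesis for $ul$. By Cauchy's inequalities, the Taylor coefficient of $h_l-\frac12\delta_{l0}$ with index $\gamma$ has modulus at most $10^{-3}\rho^{-|\gamma|}$. Since $20/L\le\rho/2$, \eqref{ind} gives
\begin{equation}\label{g}
\big|Z^\alpha(g_{ul}-\tfrac12\delta_{l0}F_u)\big|\le0.004\,(20/L)^{|\alpha|}F_u .
\end{equation}
In particular, $|Z^\alpha g_{ul}|\le0.6F_u$ for all $\alpha$, and $F_{ul}\ge0.4F_u>0$. The operators attached to the word $ul$ are
$$Z_1'=Z_1/L^2,\qquad Z_2'=(Z_2-s_lZ_1)/L .$$
Moving them past the factor $e_u$ replaces $Z_1$ by $1+Z_1$. Even then each is a linear combination of $1,Z_1,Z_2$ with coefficients of total modulus at most $5/L$. Hence, for $|\alpha|\ge1$,
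$$|Z'^\alpha F_{ul}|\le1.6\,(5/L)^{|\alpha|}F_u\le4\,(5/L)^{|\alpha|}F_{ul}\le(20/L)^{|\alpha|}F_{ul}.$$
This completes the induction.

Now put
$$W=1+\frac{\mu_0}2\sum_u\mu_u\re(e_uF_u),$$
the sum being over words of length less than $M$. Each $F_v$ equals $1+\sum\re(e_ug_{ul})$, summed over the prefixes $ul$ of $v$. So \eqref{act} and \eqref{sys} show that $\sum_v\mu_vU^{-\nu}T_{\theta_v}^\nu F_v=W$ for $\nu\in J$. This is \eqref{rep}, and it gives $U^\nu W>0$.

At each step the sum of the moduli of the coefficients at most doubles. All frequencies have the form $\sum_j\epsilon_jL^{2j}(1,\vartheta_j)$ with $\epsilon_j\in\{0,\pm1\}$ and $0\le\vartheta_j\le1$. Thus $W$ is a profile of size $L^{3M}$.

Finally, by \eqref{g},
$$F_{u0}\le1.008\,(1+\tfrac12\re e_u)F_u,\qquad F_{ul}\le1.008\,F_u\quad(l\ne0).$$
If $v$ has $m$ zero digits, \eqref{riesz} therefore gives $\int_0^1\sqrt{F_v}\,dt\le1.004^M(95/96)^m$ for every $y$. The square root is subadditive, so \eqref{rep} yields
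$$\int_0^1\sqrt{U^\nu W}\,dt\le1.004^M\Big(\frac{95}{96}+\sum_{l\ne0}\sqrt{\mu_l}\Big)^M\le0.995^M.$$
\eop

To finish the proof of {\bf Theorem 2}, let $J=\{\nu:|\nu|\le\frac3{2r}+1\}$. Choose the largest $M$ with
$$H:=L^{3M}\le N^{\frac1{2d(d+8)}},$$
take $W$ from {\bf Lemma 4}, and define $w$ by \eqref{w} with $A=\lfloor c_0N^{1/d}H^{-2}\rfloor$. For small $c_0$, {\bf Lemma 3} gives $|\nabla w|\le N^{1/d}/(2d)$ and
\begin{equation}\label{smooth}
N|w*\chi_r-v_r|\le CH^{d+8}N^{\beta-\frac1d}\le CN^{\beta-\frac1{2d}}.
\end{equation}

The function $w$ is positive on the slab $|x^{(1)}|\le3$, which contains every sphere of radius at most $2r$ that meets $I$. Since $HA^{-1/2}\to0$, we get $(w1_I)*\sigma_t\le2$ for $t\in[\frac r2,2r]$. Profiles have period $1$ in their first variable, so {\bf Lemma 4} gives
$$\int_I\sqrt w\le C\cdot0.995^M=:\eta^{d+2}.$$
For large $N$ we have $N^{-1/4}\le\eta\le N^{-c}$.

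Every ball $B\subset I$ of radius $r$ lies in $E=I\setminus[0,\frac r4]^d$, and $\int_Ew<1$ by {\bf Lemma 3}. Apply {\bf Lemma 1}, and bring the number of points up to $N$ by adding points in the corner $[0,\frac r4]^d$. By \eqref{smooth}, each such ball contains
$$Nv_r+O\big(\eta^{1/5}N^\beta+N^{\beta-\frac1{2d}}\big)$$
points.\eop

{\bf Final remarks}: 1. If $d\equiv1\pmod4$, then $b=0$. In the proof of {\bf Lemma 2} we may then take all $q_j=0$, so that the frequencies are the multiples $pa$. The number $Q$ is not needed, and $H=2\cdot13^M$ suffices. Hence $M$ can have order $\log N$, and \eqref{main} gives $\|D_r\|_\infty\le CN^{\beta-c}$ on the torus for every $N$.

2. We have not found the exact order of the smallest discrepancy. For one disc on the torus it lies between $cN^{1/6}$ and $CN^{1/4}(\log N)^{-c}$, and we do not know whether a power of $N$ can be saved there. No attempt was made to optimize the exponents $c$.

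\end{document}
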